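\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LF}{\mathrm{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\slp}{\operatorname{sl}}

\begin{document}

\title{Everywhere Ordinary Exponential Sums over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11T23, 11S40, 14G15, 52B20}
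\keywords{Exponential sums, Newton polygon, Hodge polygon, Hasse domain, local $h^*$-polynomial}

\begin{abstract}
We classify the Newton polytopes for which every non-degenerate toric exponential sum, in every characteristic, is ordinary. For an arbitrary polytope we also decide this property at each sufficiently large prime. The criterion is that certain local $h^*$-polynomials of the faces be monomials and be stable under multiplication by $p$. It is sufficient at every prime. When one of the polynomials is not a monomial, a fixed pencil has $\gg p$ non-ordinary members modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $q$ is a power of a prime $p$ and $\psi$ is a nontrivial additive character of $\F_p$. To $f=\sum_a\lambda_ax^a\in\F_q[x_1^{\pm1},\dots,x_n^{\pm1}]$ one attaches
\[
S_k^*(f)=\sum_{x\in(\F_{q^k}^*)^n}\psi\bigl(\Tr_{\F_{q^k}/\F_p}f(x)\bigr),\qquad
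\LF^*(f,T)=\exp\Bigl(\sum_{k\ge1}S_k^*(f)\frac{T^k}{k}\Bigr).
\]
The Newton polytope $\Delta$ of $f$ is the convex hull of the origin and the exponents of $f$. We assume $\dim\Delta=n$. For non-degenerate $f$, Adolphson and Sperber \cite{AS89} showed that $\LF^*(f,T)^{(-1)^{n-1}}$ is a polynomial whose Newton polygon lies above a Hodge polygon depending only on $\Delta$. If the two polygons agree, $f$ is called \emph{ordinary}. Let $\cM_p(\Delta)$ be the set of non-degenerate $f$ over $\overline\F_p$ with Newton polytope $\Delta$. The ordinary ones form the \emph{Hasse domain} $\cH_p(\Delta)$. We call $\Delta$ \emph{everywhere ordinary at $p$} if $\cH_p(\Delta)=\cM_p(\Delta)$, and we ask when this happens. In that case the slopes of every sum in the family can be read off from $\Delta$.

The determination of Hasse domains is an old problem of Dwork's theory; see \cite{Wan04}. Most work concerns whether $\cH_p(\Delta)$ is non-empty \cite{Wan93,Wan04,Le,FW}. Everywhere ordinarity was discovered by Sperber \cite{Sp} for Kloosterman sums. Wan's facial decomposition \cite{Wan93} reduces it to Stickelberger's theorem whenever the restrictions of $f$ to the facets are diagonal. Related results for Kloosterman crystals and hypergeometric sums are in \cite{XZ,QX}. In the other direction, the Legendre family has $(p-1)/2$ supersingular members \cite{Ig}, and Hasse polynomials have been computed for particular polytopes \cite{ZF,Ch}. We know of no earlier criterion that applies to a general polytope.

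Call a face $\sigma$ of $\Delta$ \emph{outer} if $0\notin\sigma$. The empty face is included. Let $C_\sigma$ be the cone over $\sigma$, of dimension $d_\sigma=\dim\sigma+1$, and let $w$ be the linear function on its span that equals $1$ on $\sigma$. Put
\[
M_\sigma=\Z^n\cap\R C_\sigma,\qquad A_\sigma=\Z^n\cap\sigma,\qquad G_\sigma=M_\sigma/\Z A_\sigma .
\]
The group $G_\sigma$ is finite. With coefficients in its group ring, define
\begin{align}
h^*_\sigma(t)&=(1-t)^{d_\sigma}\sum_{u\in C_\sigma\cap M_\sigma}[u]\,t^{w(u)},\notag\\
l^*_\sigma(t)&=\sum_{\tau\le\sigma}(-1)^{d_\sigma-d_\tau}\,g([\tau,\sigma]^*;t)\,h^*_\tau(t).\label{eqloc}
\end{align}
Here $g([\tau,\sigma]^*;t)$ is Stanley's $g$-polynomial of the dual of the interval of faces $[\tau,\sigma]$, and $h^*_\tau$ is pushed forward along $G_\tau\to G_\sigma$. Write $h^*_{\sigma,\chi}$ and $l^*_{\sigma,\chi}$ for the coefficients of $\chi\in G_\sigma$. They are polynomials in a root of $t$ with non-negative coefficients, and $l^*_\sigma$ refines the local $h^*$-polynomial of \cite{St}. Let $N$ be the least common multiple of the $|G_\sigma|$. We say that
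\begin{itemize}
\item $\Delta$ is \emph{concentrated} if every $l^*_{\sigma,\chi}$ has at most one term;
\item $p$ is \emph{admissible} if $p\nmid N$ and $l^*_{\sigma,p\chi}=l^*_{\sigma,\chi}$ for all $\sigma$ and $\chi$.
\end{itemize}

\begin{Th}\label{main}
Let $\Delta\subset\R^n$ be an $n$-dimensional lattice polytope containing the origin.
\begin{enumerate}[(i)]
\item If $p$ is not admissible, then $\cH_p(\Delta)$ is empty.
\item If $\Delta$ is concentrated and $p$ is admissible, then $\cH_p(\Delta)=\cM_p(\Delta)$.
\item If $\Delta$ is not concentrated, there are $f_0,f_1\in\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ and $\kappa>0$ such that, for every sufficiently large $p$,
\[
\#\{s\in\overline\F_p:\ f_0+sf_1\in\cM_p(\Delta)\setminus\cH_p(\Delta)\}\ge\kappa p .
\]
\end{enumerate}
In particular, for all sufficiently large $p$, the polytope $\Delta$ is everywhere ordinary at $p$ if and only if $\Delta$ is concentrated and $p$ is admissible.
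\end{Th}

\begin{Cor}\label{cor1}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\Delta$ is everywhere ordinary at every prime.
\item $\Delta$ is everywhere ordinary at infinitely many primes $p\equiv-1\pmod N$.
\item For every outer face $\sigma$, the polynomial $\sum_\chi l^*_{\sigma,\chi}$ is an integer multiple of $t^{d_\sigma/2}$.
\end{enumerate}
\end{Cor}

\begin{Cor}\label{cor2}
Suppose that $n\le4$ and that $w$ is integral on every $M_\sigma$, as it is for reflexive $\Delta$. Then $\Delta$ is everywhere ordinary at every prime if and only if no outer face of dimension $2$ or $3$ has a lattice point in its relative interior.
\end{Cor}

Part (i) follows quickly from Wan's theory. For (ii) we argue by induction on faces. The work of Denef and Loeser \cite{DL} isolates the part of the cohomology that does not come from smaller faces, and a convexity argument determines its slopes. For (iii) we show that a Hasse determinant solves, modulo every large $p$, one fixed differential equation. Hodge theory shows that this equation is irreducible, and the residue theorem then forces the determinant to have many zeros. The link between Hasse invariants and differential equations goes back to Igusa \cite{Ig}; for $A$-hypergeometric systems see \cite{AS14}.

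A non-concentrated polytope may be everywhere ordinary at finitely many primes, and we do not determine these primes. They do occur. Take $f=z(\lambda_0+\lambda_1x+\lambda_2y+\lambda_3/xy)$ with $\lambda_1\lambda_2\lambda_3\ne0$. If $f$ is non-degenerate, then $\LF^*(f,T)=(1-T)(1-q\alpha T)(1-q\beta T)$, where $\alpha,\beta$ are the Frobenius eigenvalues of the elliptic curve defined by the second factor of $f$. For $p=3$ its Hasse invariant is $\lambda_0^2$, and $f$ is non-degenerate exactly when $\lambda_0\neq0$.

Section \ref{sec2} collects the results that we use, and Section \ref{sec3} proves the theorem and its corollaries. Two lemmas on $l^*_\sigma$ are proved in the appendix.

\section{Preliminaries}\label{sec2}

\subsection{Newton polygon and Hodge polygon}
For an outer face $\sigma$ and a linear form $\eta\in\Hom(M_\sigma,\Z)$, put
\[
f^\sigma=\sum_{a\in A_\sigma}\lambda_ax^a,\qquad f^\sigma_\eta=\sum_{a\in A_\sigma}\eta(a)\lambda_ax^a .
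\]
Let $B_\sigma$ be the monoid algebra of $C_\sigma\cap M_\sigma$, graded by $w$ and by $G_\sigma$. The toric variety $X_\sigma=\Spec B_\sigma$ is the union of the tori $T_\tau$, $\tau\le\sigma$, with character lattices $M_\tau$. By definition, $f$ is non-degenerate if, for each $\sigma\ne\emptyset$, the $f^\sigma_\eta$ have no common geometric zero on $T_\sigma$. They then vanish simultaneously only at the origin of $X_\sigma$.

This has two consequences. First, $p\nmid|G_\sigma|$. Otherwise some $\eta\not\equiv0\pmod p$ would vanish modulo $p$ on $A_\sigma$, and $d_\sigma-1$ equations would cut out the origin. Second, $B_\sigma$ is Cohen--Macaulay by Hochster's theorem, so the $f^\sigma_\eta$ form a regular sequence as $\eta$ runs through a basis.

The slopes of a polynomial $\prod(1-\alpha_iT)$ are the numbers $\ord_q\alpha_i$. A polynomial $\sum_it^{r_i}$ determines the convex polygon that starts at the origin and has slopes $r_i$, each with horizontal length one. The Hodge polygon of $f^\sigma$, viewed on $T_\sigma$, is the polygon of $\sum_\chi h^*_{\sigma,\chi}$.

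\begin{Th}[Adolphson and Sperber \cite{AS89,AS93}]\label{thAS}
Let $f$ be non-degenerate over $\F_q$ and let $\sigma\neq\emptyset$ be an outer face.
\begin{enumerate}[(i)]
\item The Newton polygon of $f^\sigma$ lies on or above its Hodge polygon, and the endpoints agree.
\item Suppose $q=p^k\equiv1\pmod{|G_\sigma|}$. Let $\omega$ be the Teichm\"uller character and let $u\in\chi\in G_\sigma$. Consider the twisted sum
\begin{equation}\label{eqtw}
\sum_{x\in\Hom(\Z A_\sigma,\F_q^*)}\omega\bigl(x^{(q-1)u}\bigr)^{-1}\psi\bigl(\Tr f^\sigma(x)\bigr).
\end{equation}
Its L-function, raised to the power $(-1)^{d_\sigma-1}$, is a polynomial of degree $h^*_{\sigma,\chi}(1)$. The Newton polygon of this polynomial lies on or above the average of the polygons of $h^*_{\sigma,p^i\chi}$, $0\le i<k$.
\end{enumerate}
\end{Th}

\subsection{Wan's decomposition theorem}
Let $E(t)=\exp(\sum_{i\ge0}t^{p^i}/p^i)\in\Z_p[[t]]$ be the Artin--Hasse series, and write
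\[
\Theta^\sigma=\prod_{a\in A_\sigma}E(\lambda_ax^a)=\sum_u\Theta^\sigma_u(\lambda)\,x^u\pmod p .
\]

\begin{Th}[Wan \cite{Wan93}, {\cite[\S4]{Wan04}}]\label{thWan}
Let $f$ be non-degenerate.
\begin{enumerate}[(i)]
\item $f$ is ordinary if and only if $f^\delta$ is ordinary for every outer facet $\delta$.
\item If $f^\delta$ is ordinary, then for every $c\ge0$ the matrix $(\Theta^\delta_{pu-v}(\lambda))$, indexed by the points $u,v\in C_\delta\cap\Z^n$ of weight at most $c$, is invertible.
\end{enumerate}
\end{Th}

Part (ii) is Wan's chain level criterion. Up to conjugation, Dwork's matrix for $f^\delta$ has entries $\pi^{pw(u)-w(v)}$ times lifts of the $\Theta^\delta_{pu-v}$, where $\ord_p\pi=1/(p-1)$. The Newton polygon of its Fredholm determinant passes through a vertex of its lower bound exactly when the corresponding determinant in (ii) is nonzero.

\subsection{Intersection cohomology}
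Fix a prime $\ell\ne p$ and an isomorphism $\overline\Q_\ell\cong\overline\Q_p$. Let $\cL_\psi$ be the Artin--Schreier sheaf and let $\mathrm{IC}$ be the intersection complex of $X_\sigma$, with the perverse normalization.

\begin{Th}[Denef and Loeser \cite{DL}; see also \cite{dC} for (iii)]\label{thDL}
Let $f$ be non-degenerate over $\F_q$.
\begin{enumerate}[(i)]
\item $H^i_c(T_{\sigma,\overline\F_q},\cL_\psi(f^\sigma))=0$ for $i\ne d_\sigma$.
\item $H^i_c(X_{\sigma,\overline\F_q},\mathrm{IC}\otimes\cL_\psi(f^\sigma))=0$ for $i\ne0$.
\item On $T_\tau$, the cohomology sheaf of $\mathrm{IC}$ in degree $2j-d_\sigma$ is geometrically constant, with Frobenius eigenvalues $q^j$. Its rank is the coefficient of $t^j$ in $g([\tau,\sigma]^*;t)$. The remaining cohomology sheaves vanish.
\end{enumerate}
\end{Th}

\subsection{Local $h^*$-polynomials and Jacobian rings}
For an Eulerian poset $Q$ of rank $r>0$, the polynomial $g(Q;t)$ is determined by $\deg g<r/2$ and
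\begin{equation}\label{eqg}
t^rg(Q;1/t)=\sum_{z\in Q}g([\hat0,z];t)\,(t-1)^{r-\operatorname{rk}z},
\end{equation}
starting from $g=1$ in rank $0$. By Stanley's inversion formula \cite[\S8]{St}, the system \eqref{eqloc} is equivalent to
\begin{equation}\label{eqinv}
h^*_\sigma=\sum_{\tau\le\sigma}g([\tau,\sigma];t)\,l^*_\tau .
\end{equation}
Hence a prime $p\nmid N$ is admissible if and only if $h^*_{\sigma,p\chi}=h^*_{\sigma,\chi}$ for all $\sigma$ and $\chi$.

\begin{Lemma}\label{lemsym}
We have $l^*_{\sigma,-\chi}(t)=t^{d_\sigma}l^*_{\sigma,\chi}(1/t)$. The number $l^*_{\sigma,\chi}(1)$ depends only on the subgroup generated by $\chi$.
\end{Lemma}

Now fix $\sigma$, drop it from the notation, and work over a field over which $f=f^\sigma$ is non-degenerate. Let $B^\circ\subset B$ be the ideal spanned by the monomials in the interior of $C$. Put
\[
\theta_\eta x^u=\eta(u)x^u,\qquad D_\eta=\theta_\eta+f_\eta,\qquad J=B\Big/\sum_\eta f_\eta B,\qquad V=B\Big/\sum_\eta D_\eta B .
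\]
Let $R\subset J$ and $P\subset V$ be the images of $B^\circ$. All of these spaces are graded by $G$. Let $F_cV$ be the image of the span $B_{\le c}$ of the monomials of weight at most $c$, and put $F_cP=P\cap F_cV$. The $D_\eta$ commute and their leading terms form a regular sequence. Therefore $\operatorname{gr}^FV=J$, the Hilbert series of $J$ is $h^*_\sigma$, and $R\subset\operatorname{gr}^FP$.

\begin{Lemma}\label{lemR}
For generic $\lambda$ in characteristic $0$, the Hilbert series of $R_\chi$ is $l^*_{\sigma,\chi}$.
\end{Lemma}

When $w$ is integral and the grading by $G$ is ignored, this is due to Borisov and Mavlyutov \cite{BM}.

\subsection{Hodge theory}
Over the set of non-degenerate $\lambda\in\C^A$, the spaces $V$ form a vector bundle with the connection $\nabla_a=\partial/\partial\lambda_a+x^a$. It preserves each $V_\chi$ and each $P_\chi$.

\begin{Th}[Batyrev \cite{Ba}, Stienstra \cite{Sti}]\label{thB}
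Suppose that $w(M)=\Z$. Let $Z$ be the hypersurface defined by $f$ in the torus $T'$ with character lattice $M\cap\ker w$. There is a natural isomorphism $V\cong H^{d-1}(T',Z;\C)$. It takes $\nabla$ to the Gauss--Manin connection and $F_kV$ to the step $F^{d-1-k}$ of the Hodge filtration.
\end{Th}

In particular, $V$ has regular singularities and quasi-unipotent local monodromy \cite{Ka}.

\begin{Th}[Deligne {\cite[1.11--1.13]{De}}]\label{thD}
A polarizable complex variation of Hodge structure on a smooth connected algebraic variety is a direct sum of subvariations whose underlying local systems are irreducible.
\end{Th}

\section{Proof of the Main Theorem}\label{sec3}

\subsection{Hasse determinants}

\begin{Lemma}\label{lemH}
Let $f\in\cH_p(\Delta)$, let $\sigma$ be an outer face, and let $c\ge0$. The matrix $(\Theta^\sigma_{pu-v}(\lambda))$, indexed by the lattice points of $C_\sigma$ of weight at most $c$, is invertible. So is its submatrix indexed by the interior points.
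\end{Lemma}

\begin{proof}
Choose an outer facet $\delta\ge\sigma$. Suppose that $u\in C_\sigma$ and $pu=v+\sum k_aa$, with $v\in C_\delta$, $a\in A_\delta$ and $k_a\geq0$. Since $C_\sigma$ is a face of $C_\delta$, it contains $v$ and every $a$ with $k_a>0$. So the matrix of Theorem \ref{thWan}(ii) is block triangular, and the matrix for $\sigma$ is one of its diagonal blocks. For the same reason, the matrix for $\sigma$ is block triangular for the partition into boundary and interior points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose that an ordinary $f$ exists. Then $p\nmid N$. The entry $\Theta^\sigma_{pu-v}$ vanishes unless $[v]=p[u]$ in $G_\sigma$. By Lemma \ref{lemH}, the classes $\chi$ and $p\chi$ contain equally many points of $C_\sigma$ of weight at most $c$, for every $c$. Hence $h^*_{\sigma,p\chi}=h^*_{\sigma,\chi}$, and $p$ is admissible.
\end{proof}

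\subsection{Slopes for concentrated polytopes}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $f$ be non-degenerate over $\F_q$. Enlarging $\F_q$ does not change the slopes, so we assume $q\equiv1\pmod N$. The group $\Gamma_\sigma=\Hom(G_\sigma,\F_q^*)$ acts on $X_\sigma$ as a subgroup of $T_\sigma$ and fixes $f^\sigma$. On $T_\tau$ it acts through the map $\Gamma_\sigma\to\Gamma_\tau$ dual to $G_\tau\to G_\sigma$.

Put $H_\sigma=H_c^{d_\sigma}(T_{\sigma,\overline\F_q},\cL_\psi(f^\sigma))$. Its $\Gamma_\sigma$-eigenspaces are the cohomology groups of the sums \eqref{eqtw}, and we label them by $\chi\in G_\sigma$ accordingly. For a space $H$ with commuting actions of Frobenius and $\Gamma_\sigma$, set
\[
\slp(H)=\sum_\chi[\chi]\sum_\alpha t^{\ord_q\alpha},
\]
where $\alpha$ runs through the Frobenius eigenvalues on $H_\chi$. We prove $\slp(H_\sigma)=h^*_\sigma$ by induction on $\sigma$. For $\sigma=\emptyset$ both sides are $1$.

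Let $I_\sigma$ be the group $H^0_c$ of Theorem \ref{thDL}(ii), and stratify $X_\sigma$ by the $T_\tau$. The cohomology sheaves of $\mathrm{IC}$ on $T_\tau$ are $T_\sigma$-equivariantly constant, because the stabilizers are connected. So Theorem \ref{thDL} gives
\[
\slp(I_\sigma)=\sum_{\tau\le\sigma}(-1)^{d_\sigma-d_\tau}g([\tau,\sigma]^*;t)\slp(H_\tau).
\]
Subtracting \eqref{eqloc} and using the induction hypothesis, we get
\begin{equation}\label{eqdiff}
\slp(I_\sigma)-l^*_\sigma=\slp(H_\sigma)-h^*_\sigma .
\end{equation}

Since $p$ is admissible, Theorem \ref{thAS}(ii) puts the Newton polygon of $H_{\sigma,\chi}$ on or above the polygon of $h^*_{\sigma,\chi}$, and the two have the same length. Summing over $\chi$ and using Theorem \ref{thAS}(i), we see that their endpoints agree for every $\chi$.

For a function $\varphi$, write $\langle\sum n_rt^r,\varphi\rangle=\sum n_r\varphi(r)$. Karamata's inequality and \eqref{eqdiff} give
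\[
\langle\slp(I_\sigma)_\chi,\varphi\rangle\le\langle l^*_{\sigma,\chi},\varphi\rangle
\]
for every convex $\varphi$, with equality when $\varphi$ is constant. By hypothesis $l^*_{\sigma,\chi}=mt^{r_0}$ for some $m\geq0$ and $r_0$. Taking $\varphi=1$ shows that $\dim I_{\sigma,\chi}=m$. Taking $\varphi(r)=(r-r_0)^2$ shows that every slope of $I_{\sigma,\chi}$ equals $r_0$. Thus both sides of \eqref{eqdiff} vanish, which completes the induction.

In particular $f^\delta$ is ordinary for every outer facet $\delta$. By Theorem \ref{thWan}(i), $f$ is ordinary.
\end{proof}

\subsection{An irreducible differential equation}\label{sub33}
In Sections \ref{sub33}--\ref{sub35} we fix $\sigma$ and $\chi$ such that $l^*_{\sigma,\chi}$ has at least two terms, and we omit $\sigma$ from the notation. By Lemma \ref{lemR}, for generic $\lambda$ there is a weight $c$ with
\begin{equation}\label{eqc}
0\ne F_cP_\chi\ne P_\chi .
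\end{equation}
The next lemma uses the Fourier transform description of $A$-hypergeometric systems from \cite{GKZ}.

\begin{Lemma}\label{lemsoc}
Over $K=\C(\lambda_a:a\in A)$, every nonzero subconnection of $V_\chi$ contains $P_\chi$.
\end{Lemma}

\begin{proof}
Let $\eta_1,\dots,\eta_k$ be integral linear forms that are non-negative on $C$ and define its facets. Let $B^{(i)}$ be the $K$-span of the $x^u$ with $u\in\chi$ and $\eta_1(u),\dots,\eta_i(u)\ge0$. On $B^{(i-1)}/B^{(i)}$, the operator $\theta_{\eta_i}$ is diagonal and invertible, while $f_{\eta_i}$ strictly raises $\eta_i(u)$ and is locally nilpotent. So $D_{\eta_i}$ is bijective there, and the Koszul complex of the $D_\eta$ on this quotient is acyclic. It follows that
\[
V_\chi=K\otimes_{\C[\lambda]}\mathcal E,\qquad\text{where}\quad
\mathcal E=\Bigl(\bigoplus_{u\in\chi}\C[\lambda]x^u\Bigr)\Big/\sum_\eta\operatorname{im}D_\eta .
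\]

The $\nabla_a$ are invertible on $\mathcal E$. Regard them as coordinates $y_a$ on $\mathbb G_m^A$, with $\partial/\partial y_a=-\lambda_a$. Then $\mathcal E$ is the $D$-module direct image of a rank one connection under the closed embedding $\Spec\C[\Z A]\to\mathbb G_m^A$. By Kashiwara's equivalence it is simple.

Let $S\subset V_\chi$ be a nonzero subconnection. Its preimage in $\mathcal E$ is nonzero and stable under the $\lambda_a$ and $\nabla_a$, so it becomes all of $\mathcal E$ once the $\nabla_a$ are inverted. Since $\nabla_ax^u=x^{u+a}$, the space $S$ contains the monomials of a translate of $\Z_{\ge0}A$ in $\chi$. That monoid contains a translate of $C\cap\Z A$. So $S$ contains every $x^u$ with $u\in\chi$ for which all the $\eta_i(u)$ are large.

If $u\in\chi$ is interior, then in $V_\chi$ we have
\[
x^u=-\eta_i(u)^{-1}\sum_a\eta_i(a)\lambda_ax^{u+a}.
\]
Each nonzero term on the right has a larger value of $\eta_i$ and no smaller value of any $\eta_j$. Repeating this for every $i$ shows that $x^u\in S$.
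\end{proof}

\begin{Lemma}\label{lemvhs}
On a dense open subset of $\C^A$, the connection $P_\chi$ is irreducible and underlies a polarizable complex variation of Hodge structure. Its Hodge filtration is $F$, suitably reindexed. It has regular singularities and quasi-unipotent local monodromy.
\end{Lemma}

\begin{proof}
Irreducibility follows from Lemma \ref{lemsoc}. To make the weight integral, consider
\[
M'=\{(u,j)\in M\times\Q:\ w(u)+j\in\Z\},\qquad C'=C\times\R_{\ge0},\qquad f'=f+x_0,
\]
where $x_0$ has exponent $(0,1)$. Then $f'$ is non-degenerate and Theorem \ref{thB} applies to it.

For $\chi'\in G$, let $j(\chi')\in[0,1)$ be congruent to $-w(\chi')$ modulo $1$. The cokernel of $x_0\partial/\partial x_0+x_0$ on $x_0^j\C[x_0]$ has basis $x_0^j$. So the space $V$ for $f'$ is $\bigoplus_{\chi'}V_{\chi'}x_0^{j(\chi')}$, compatibly with the connections and, up to the shifts $j(\chi')$, with the filtrations. The summands are the eigenspaces of the finite group $\Hom(G,\C^*)$, which acts on the pair $(T',Z)$. Hence $V_\chi$ is an eigenspace in a geometric variation of mixed Hodge structure.

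The lowest nonzero step $W$ of the weight filtration of $V_\chi$ is a polarizable complex variation. By Theorem \ref{thD} and regularity, $W$ is a direct sum of irreducible algebraic connections. Each summand contains $P_\chi\neq0$ by Lemma \ref{lemsoc}. So $W=P_\chi$.
\end{proof}

By \eqref{eqc} and irreducibility, $F_cP_\chi$ is not stable under $\nabla$. Choose $f_0,f_1$ with integer coefficients and exponents in $\Delta$ so that the pencil $f_0+sf_1$ satisfies the following conditions.
\begin{itemize}
\item Its generic member is non-degenerate with Newton polytope $\Delta$.
\item Its coefficient vector $\lambda(s)$ on $\sigma$ meets the open set of Lemma \ref{lemvhs}, shrunk so that $P_\chi$ and $F_cP_\chi$ have their generic ranks.
\item $F_cP_\chi$ is not stable under $\nabla=d/ds+\sum_a\lambda_a'x^a$.
\end{itemize}
Each condition holds on a dense open set of pairs $(f_0,f_1)$, so such a choice exists.

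Over $\Q(s)$, choose $b_1,\dots,b_{r'}\in B^\circ_\chi$ that give a basis of $P_\chi$, with $b_1,\dots,b_r$ giving a basis of $F_cP_\chi$. Put $\xi=b_1\wedge\dots\wedge b_r$. Let $\cL\in\Q(s)[d/ds]$ be the monic operator of least order with $\cL\xi=0$, and let $m$ be its order.

\begin{Prop}\label{propL}
The operator $\cL$ is Fuchsian with rational exponents. Its monodromy is irreducible, and $m\ge2$.
\end{Prop}

\begin{proof}
The line $\bigwedge^rF_cP_\chi$ is the smallest nonzero step of the Hodge filtration on $\bigwedge^rP_\chi$. Decompose this variation, on an open subset of the $s$-line, by Theorem \ref{thD}. A step of rank one lies in a single summand. That summand is irreducible, so it is generated by $\xi$ and its derivatives, and the solutions of $\cL$ form its dual. If $m=1$, the line spanned by $\xi$ would be stable under $\nabla$, and so would $F_cP_\chi$. The first assertion follows from Lemma \ref{lemvhs}.
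\end{proof}

\subsection{Reduction modulo $p$}
Choose $0\ne e\in\Z[s]$ so that the following statements hold over $O=\Z[s,1/e]$. Each holds over $\Q(s)$ and involves finitely many data, so a suitable $e$ exists.
\begin{enumerate}[(A)]
\item At every point of $\Spec O$, the polynomial $f_0+sf_1$ is non-degenerate with Newton polytope $\Delta$.
\item The $b_j$ and $\cL$ are defined over $O$. The $b_j$ are linearly independent in $V$ at every point.
\item Modulo $\sum D_\eta B$, each $\nabla b_j$ is an $O$-combination of $b_1,\dots,b_{r'}$.
\item Modulo $\sum D_\eta B$, the elements $b_1,\dots,b_r$ lie in $B_{\le c}$, and their $O$-span contains $B^\circ_{\chi,\le c}$.
\item The graded pieces of $R$ and $J/R$ of weight at most $c$ are free over $O$.
\end{enumerate}
Call $s_0\in\overline\F_p$ an \emph{ordinary point} if $e(s_0)\neq0$ and $f_0+s_0f_1$ is ordinary.

\begin{Prop}\label{propH}
Let $p>c$, and suppose that there is an ordinary point in $\overline\F_p$. Then there is an $H\in\F_p[s,1/e]$ with $\cL H=0$ that is nonzero at every ordinary point.
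\end{Prop}

\begin{proof}
Work over $O_p=\F_p[s,1/e]$. Let $J^{(p)}$ and $R^{(p)}$ be the base changes of $J/J_{>c}$ and $R/R_{>c}$ along $s\mapsto s^p$. Since $\lambda_a(s^p)=\lambda_a(s)^p$, the ring $J^{(p)}$ is the quotient of $B/B_{>c}$ by the elements
\[
f^{(p)}_\eta=\sum_a\eta(a)\lambda_a^px^a .
\]
These have derivative zero, so $d/ds$ acts on $J^{(p)}$.

Let $\Psi$ be the $O_p$-linear map with $\Psi(x^u)=x^{u/p}$ for $u\in pM$ and $\Psi(x^u)=0$ otherwise. Define $\Phi\colon B\to B/B_{>c}$ by $\Phi(b)=\Psi(\Theta b)$. Thus
\[
\Phi(x^v)=\sum_{w(u)\le c}\Theta_{pu-v}\,x^u .
\]
From $tE'(t)=E(t)\sum_{i\geq0}t^{p^i}$ we obtain
\begin{align*}
\theta_\eta\Theta&=\Theta\sum_a\eta(a)\bigl(\lambda_ax^a+\lambda_a^px^{pa}+\cdots\bigr),\\
\frac{d\Theta}{ds}&=\Theta\sum_a\lambda_a'\bigl(x^a+\lambda_a^{p-1}x^{pa}+\cdots\bigr).
\end{align*}
After $\Psi$ is applied, the omitted terms have weight at least $p>c$. Moreover $\Psi\theta_\eta=0$ and $\Psi(x^{pa}b)=x^a\Psi(b)$. Therefore
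\begin{equation}\label{eqPhi}
\Phi(D_\eta b)=-f^{(p)}_\eta\Phi(b),\qquad
\Phi(\nabla b)=\Bigl(\frac d{ds}-\nu\Bigr)\Phi(b),\qquad
\nu=\sum_a\lambda_a'\lambda_a^{p-1}x^a .
\end{equation}
By the first identity, $\Phi$ induces a map $V\to J^{(p)}$. An ordinary point exists, so $p\nmid N$ and there is a unique $\chi'$ with $p\chi'=\chi$. The map sends $B^\circ_\chi$ into $R^{(p)}_{\chi'}$, because $pu\in v+C$ with $v$ interior forces $u$ to be interior.

Specialize to an ordinary point. By Lemma \ref{lemH}, $\Phi$ maps $F_cV$ onto $J^{(p)}$. The two spaces have the same dimension, since $\operatorname{gr}^FV$ has Hilbert series $h^*_\sigma$ and so does $J$ at every non-degenerate point. So $\Phi$ is injective on $F_cV$. By (B) and (D), the elements $\Phi(b_1),\dots,\Phi(b_r)$ are linearly independent. By the last assertion of Lemma \ref{lemH}, $\Phi$ maps $B^\circ_{\chi,\le c}$ onto $R^{(p)}_{\chi'}$. By (D), the same elements therefore span $R^{(p)}_{\chi'}$. In particular, this free module has rank $r$.

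Return to $O_p$. By (E), $R^{(p)}_{\chi'}$ has a basis whose coefficients are functions of $s^p$. This basis is killed by $d/ds$, and we use it to identify $\bigwedge^rR^{(p)}_{\chi'}$ with $O_p$. Put
\[
H=\Phi(b_1)\wedge\dots\wedge\Phi(b_r)\in O_p .
\]
We have just seen that $H$ is nonzero at every ordinary point. Multiplication by $\nu$ preserves $R^{(p)}_{\chi'}$ and raises the weight, so its trace is zero. By (C) and the second identity in \eqref{eqPhi}, the map $\bigwedge^r\Phi$ from $\bigwedge^r\bigl(\bigoplus_jO_pb_j\bigr)$ to $O_p$ intertwines $\nabla$ with $d/ds$. It sends $\xi$ to $H$. Hence $\cL\xi=0$ implies $\cL H=0$.
\end{proof}

\subsection{Counting non-ordinary fibres}\label{sub35}

\begin{Lemma}\label{lemN}
Fix $k\geq1$. For all sufficiently large $p$, every nonzero $H\in\overline\F_p(s)$ with $\cL H=0$ has $p\nmid\ord_zH$ at more than $k$ points $z\in\overline\F_p$.
\end{Lemma}

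\begin{proof}
Take indeterminates $\mu_j,z_j$ and put
\[
\rho=\sum_{j=1}^k\frac{\mu_j}{s-z_j},\qquad \rho_0=1,\qquad \rho_{i+1}=\rho_i'+\rho\rho_i .
\]
Write $\cL=\sum_ia_i(s)(d/ds)^i$. A nonzero function $y$ with $y'=\rho y$ solves $\cL y=0$ if and only if $\sum_ia_i\rho_i=0$. After clearing denominators, this is a finite system of polynomial equations in the $\mu_j,z_j$ with integer coefficients.

Since $H'/H=\sum_z(\ord_zH)/(s-z)$, an $H$ that violates the assertion gives a solution of the system over $\overline\F_p$. If this happened for infinitely many $p$, the Nullstellensatz would give a solution over $\C$. Then $\prod_j(s-z_j)^{\mu_j}$ would span a line of solutions of $\cL$ stable under monodromy. This contradicts Proposition \ref{propL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $p$ be large. If there is no ordinary point, then by (A) all but finitely many $s\in\overline\F_p$ are counted, and we are done. Otherwise let $H$ be as in Proposition \ref{propH}.

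Let $\Sigma$ consist of $\infty$ and the roots of $e$. Let $N_1$ be a common denominator of the exponents of $\cL$ at the points of $\Sigma$. Fix a place of $\overline\Q$ above $p$. As $p$ is large, the points of $\Sigma$ have distinct reductions, and the indicial polynomials of $\cL$ reduce to those of $\cL$ modulo $p$.

The leading term of $\cL H=0$ at a point $z$ shows that $\ord_zH$ is a root, modulo $p$, of the indicial polynomial at $z$. So for $z\in\Sigma$ it is congruent to one of the exponents at $z$. For $z\notin\Sigma$ it is congruent to some $m_z\in\{0,\dots,m-1\}$. Put $\mu=\sum_{z\notin\Sigma}m_z$. Since $\sum_z\ord_zH=0$, we have
\[
N_1\mu\equiv k_1\pmod p
\]
for an integer $k_1$ with $|k_1|\le k_0$, where $k_0$ does not depend on $p$.

Suppose that $\mu<p/(2N_1)$ and $p>2k_0$. Then $N_1\mu=k_1$, so $p\nmid\ord_zH$ at no more than $k_0+|\Sigma|$ points. For large $p$ this contradicts Lemma \ref{lemN}. Hence $\mu\ge p/(2N_1)$, and $m_z\ne0$ at no fewer than $p/(2N_1(m-1))$ points $z\notin\Sigma$. Since $H$ is regular outside $\Sigma$, these points are zeros of $H$. By (A) and Proposition \ref{propH}, the corresponding members of the pencil are non-degenerate and not ordinary.
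\end{proof}

A generic polynomial in characteristic $0$ is non-degenerate, so $\cM_p(\Delta)\neq\emptyset$ for large $p$. The last assertion of Theorem \ref{main} now follows from (i)--(iii).

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor1}]
Dirichlet's theorem gives (a)$\Rightarrow$(b). Assume (b). By Theorem \ref{main}, $\Delta$ is concentrated and $l^*_{\sigma,-\chi}=l^*_{\sigma,\chi}$. By Lemma \ref{lemsym}, each monomial $l^*_{\sigma,\chi}$ is then symmetric about degree $d_\sigma/2$, which gives (c).

Assume (c). The coefficients of $l^*_{\sigma,\chi}$ are non-negative by Lemma \ref{lemR}, so $l^*_{\sigma,\chi}=l^*_{\sigma,\chi}(1)\,t^{d_\sigma/2}$. Thus $\Delta$ is concentrated, and every $p\nmid N$ is admissible by Lemma \ref{lemsym}. For $p\mid N$ the set $\cM_p(\Delta)$ is empty. So Theorem \ref{main}(ii) gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
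Let $\sigma\ne\emptyset$. By Lemmas \ref{lemsym} and \ref{lemR}, the polynomial $\sum_\chi l^*_{\sigma,\chi}$ has integer exponents in $[1,d_\sigma-1]$ and is symmetric. So condition (c) is automatic for $d_\sigma\le2$. For $d_\sigma=3$ or $4$, it says that the coefficient of $t$ vanishes. Every nonzero combination of the $f_\eta$ has a nonzero coefficient at some vertex of $\sigma$. Hence $B^\circ$ injects into $J$ in weight $1$, and the coefficient of $t$ is the number of interior lattice points of $\sigma$.
\end{proof}

As an example, let $\Delta$ be the simplex of polynomials of degree $k$ in $n$ variables. For $\sigma\neq\emptyset$ we have $G_\sigma\cong\Z/k\Z$ via $u\mapsto kw(u)$, and
\[
\sum_\chi l^*_{\sigma,\chi}=\bigl(t^{1/k}+\dots+t^{(k-1)/k}\bigr)^{d_\sigma}.
\]
Two of its exponents differ by a nonzero integer exactly when $d_\sigma(k-2)\ge k$. So, for large $p$, this simplex is everywhere ordinary if and only if $p\equiv1\pmod k$ and $n(k-2)<k$.

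\begin{thebibliography}{BBFK}
\bibitem[AS89]{AS89} A. Adolphson and S. Sperber, \emph{Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. \textbf{130} (1989), 367--406.
\bibitem[AS93]{AS93} A. Adolphson and S. Sperber, \emph{Twisted exponential sums and Newton polyhedra}, J. Reine Angew. Math. \textbf{443} (1993), 151--177.
\bibitem[AS14]{AS14} A. Adolphson and S. Sperber, \emph{Hasse invariants and mod $p$ solutions of $A$-hypergeometric systems}, J. Number Theory \textbf{142} (2014), 183--210.
\bibitem[BBFK]{BBFK} G. Barthel, J.-P. Brasselet, K.-H. Fieseler and L. Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. \textbf{54} (2002), 1--41.
\bibitem[Bat]{Ba} V. Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. \textbf{69} (1993), 349--409.
\bibitem[Bor]{Bo} L. Borisov, \emph{On stringy cohomology spaces}, Duke Math. J. \textbf{163} (2014), 1105--1126.
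\bibitem[BM]{BM} L. Borisov and A. Mavlyutov, \emph{String cohomology of Calabi--Yau hypersurfaces via mirror symmetry}, Adv. Math. \textbf{180} (2003), 355--390.
\bibitem[Che]{Ch} C. Chen, \emph{Hasse polynomials of L-functions of certain exponential sums}, arXiv:2003.12868.
\bibitem[dC]{dC} M. A. de Cataldo, \emph{Proper toric maps over finite fields}, Int. Math. Res. Not. (2015), 13106--13121.
\bibitem[Del]{De} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in Discrete Groups in Geometry and Analysis, Progr. Math. \textbf{67}, 1987, 1--19.
\bibitem[DL]{DL} J. Denef and F. Loeser, \emph{Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. \textbf{106} (1991), 275--294.
\bibitem[FW]{FW} L. Fu and D. Wan, \emph{On Katz's $(A,B)$-exponential sums}, arXiv:2003.08796.
\bibitem[GKZ]{GKZ} I. Gelfand, M. Kapranov and A. Zelevinsky, \emph{Generalized Euler integrals and $A$-hypergeometric functions}, Adv. Math. \textbf{84} (1990), 255--271.
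\bibitem[Igu]{Ig} J. Igusa, \emph{Class number of a definite quaternion with prime discriminant}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 312--314.
\bibitem[Kat]{Ka} N. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.
\bibitem[Le]{Le} P. Le, \emph{Regular decomposition of ordinarity in generic exponential sums}, arXiv:1208.4590.
\bibitem[QX]{QX} Y. Qin and D. Xu, \emph{Irregular Hodge filtration of hypergeometric differential equations}, arXiv:2308.05138.
\bibitem[Spe]{Sp} S. Sperber, \emph{Congruence properties of the hyperkloosterman sum}, Compositio Math. \textbf{40} (1980), 3--33.
\bibitem[Sta]{St} R. Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. \textbf{5} (1992), 805--851.
\bibitem[Sti]{Sti} J. Stienstra, \emph{Resonant hypergeometric systems and mirror symmetry}, in Integrable Systems and Algebraic Geometry, World Scientific, 1998, 412--452.
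\bibitem[Wan93]{Wan93} D. Wan, \emph{Newton polygons of zeta functions and L functions}, Ann. of Math. \textbf{137} (1993), 249--293.
\bibitem[Wan04]{Wan04} D. Wan, \emph{Variation of $p$-adic Newton polygons for L-functions of exponential sums}, Asian J. Math. \textbf{8} (2004), 427--472.
\bibitem[XZ]{XZ} D. Xu and X. Zhu, \emph{Bessel $F$-isocrystals for reductive groups}, Invent. Math. \textbf{227} (2022), 997--1092.
\bibitem[ZF]{ZF} J. Zhang and W. Feng, \emph{On $L$-functions of certain exponential sums}, arXiv:1301.2031.
\end{thebibliography}

\section{Appendix}

Both lemmas are known without the grading by $G_\sigma$. We adapt the arguments of Stanley \cite{St} and Borisov \cite{Bo}.

\begin{proof}[Proof of Lemma \ref{lemsym}]
Let a bar denote the involution $[\chi]\mapsto[-\chi]$. Stanley's reciprocity theorem for rational cones, followed by inclusion--exclusion over the faces, gives
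\[
t^{d_\tau}\,\overline{h^*_\tau}(1/t)=\sum_{\rho\le\tau}(t-1)^{d_\tau-d_\rho}h^*_\rho(t).
\]
Substituting this into \eqref{eqloc}, we get
\[
t^{d_\sigma}\,\overline{l^*_\sigma}(1/t)=\sum_{\rho\le\sigma}(-1)^{d_\sigma-d_\rho}h^*_\rho(t)\sum_{\rho\le\tau\le\sigma}(1-t)^{d_\tau-d_\rho}\,t^{d_\sigma-d_\tau}g([\tau,\sigma]^*;1/t).
\]
By \eqref{eqg} with $t$ replaced by $1/t$, the inner sum is $g([\rho,\sigma]^*;t)$. This proves the symmetry.

All cosets of $\Z A_\tau$ have the same asymptotic density in $C_\tau$. So $h^*_\tau(1)$ is a multiple of the sum of the elements of $G_\tau$, and its image in $\Z[G_\sigma]$ is a multiple of the sum of the elements of a subgroup. The second assertion now follows from \eqref{eqloc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemR}]
Non-degenerate real coefficient vectors are Zariski dense, so it suffices to treat these. Fix $\chi\in G_\sigma$. On the fan of faces of $C_\sigma$, let $\mathcal F(\tau)$ be the real span of the monomials $x^u$ with $u\in C_\tau\cap\chi$. The restriction maps send the monomials outside a face to zero. Let a linear function $\eta$ on $C_\tau$ act on $\mathcal F(\tau)$ as multiplication by $f^\tau_\eta$. After a shift of the grading by $w(\chi)$, this makes $\mathcal F$ a sheaf of graded modules over the sheaf of polynomial functions.

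Each $\mathcal F(\tau)$ is finitely generated and free, because $B_\tau$ is Cohen--Macaulay and $f^\tau$ is non-degenerate. The map $\mathcal F(\tau)\to\mathcal F(\partial\tau)$ is onto, and its kernel is spanned by the interior monomials. Thus $\mathcal F$ is a pure sheaf in the sense of \cite{BBFK}.

By the decomposition theorem of \cite[\S2]{BBFK}, $\mathcal F$ is a direct sum of the simple pure sheaves based at the faces $\tau$. The multiplicity space at $\tau$ is the kernel of $\mathcal F(\tau)\to\mathcal F(\partial\tau)$ after both sides are reduced modulo linear functions. This kernel is the part of $R_\tau$ lying over $\chi$. The fan is rational, so the simple sheaf based at $\tau$ has reduced stalk at $\sigma$ with Hilbert series $g([\tau,\sigma];t)$ \cite[\S5]{BBFK}.

The reduced stalk of $\mathcal F$ at $\sigma$ is $J_{\sigma,\chi}$. Hence the Hilbert series of the spaces $R_\tau$ satisfy the triangular system \eqref{eqinv}, whose unique solution is the family $(l^*_\tau)$.
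\end{proof}

\end{document}
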